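\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Xt}{\widetilde X}
\newcommand{\BI}{\mathsf B^{\mathrm I}}
\newcommand{\BII}{\mathsf B^{\mathrm{II}}}
\newcommand{\GI}{\mathsf G^{\mathrm I}_2}
\newcommand{\GII}{\mathsf G^{\mathrm{II}}_2}
\newcommand{\ul}{\underline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Supp}{Supp}
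\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Bijective normalizations of spherical orbit closures]
{Bijective normalizations of spherical orbit closures:\\
a short proof of Gandini's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the closure of a spherical orbit in the projective space of a
simple module, and suppose that this orbit has a strict wonderful
completion. Gandini determined when the normalization of $X$ is
bijective. We give a short proof of his theorem, in which all the orbits
are read from the faces of one convex cone. It uses neither quotients of
spherical systems nor the classification of spherical systems.
\end{abstract}

\maketitle

\section*{Introduction.}

Throughout, $k$ is an algebraically closed field of characteristic zero,
$G$ is a semisimple simply connected group over $k$, and $B$ is a Borel
subgroup, with set of simple roots $S$. A $G$-orbit is \textit{spherical}
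if $B$ has a dense orbit in it. A smooth projective $G$-variety is
\textit{wonderful} if it has a dense orbit whose boundary consists of
smooth divisors with normal crossings and non-empty intersection, and if
the partial intersections of these divisors are the orbit closures. It is
\textit{strict} if, in addition, every stabilizer is its own normalizer.

Take a simple $G$-module $V$ and a spherical orbit in $\PP(V)$, with
closure $X$ and normalization $p\colon\Xt\to X$. By \cite{BL} and
\cite{K2} the orbit has a wonderful completion $M$, which maps onto $X$.
This map is defined by a $B$-stable divisor $\delta$ on $M$, and the
divisors obtained in this way are called \textit{faithful}. Maffei
\cite{Ma} showed that $p$ is bijective when the generic stabilizer is a
self-normalizing symmetric subgroup. Gandini \cite{Ga} found the exact
condition for bijectivity for every strict $M$. Our purpose is to give a
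simpler proof of Gandini's theorem.

To state it, let $\lambda$ be the highest weight of $V^*$ and let
$\Supp(\lambda)$ be the set of simple roots not orthogonal to $\lambda$.
These are the simple roots which move a color occurring in $\delta$. Let
$\Sigma$ be the set of spherical roots of $M$. An element
$\sigma\in\Sigma$ has \textit{type} $\BI_2$ if
$\sigma=\al^\sharp+\al^\flat$, where $\al^\sharp$ is the long end and
$\al^\flat$ the short end of a double link of the Dynkin diagram.

Suppose that this link lies in a component of type $\mathsf B$ or
$\mathsf C$. Call its nodes $\al_1,\al_2,\ldots$ in order, so that
$\sigma=\al_1+\al_2$. (A component of rank two is counted as
$\mathsf C_2$, with $\al_1$ long.) Put $\sigma_i=\al_i+\al_{i+1}$, and let
$m$ be the largest integer such that
$\sigma_1,\ldots,\sigma_{m-1}\in\Sigma$. If $m\geq3$, then $\sigma$ falls
into one of three cases, which are drawn as spherical diagrams in
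\cite[\S5]{Ga}:
\begin{itemize}
\item[($\mathsf B1$)] the component has type $\mathsf B$ and
$2\al_1\in\Sigma$;
\item[($\mathsf B2$)] the component has type $\mathsf B$ and
$2\al_1\notin\Sigma$;
\item[($\mathsf C1$)] the component has type $\mathsf C$.
\end{itemize}
Let $e$ (resp.\ $o$) be the least even (resp.\ odd) index $i\leq m$ with
$\al_i\in\Supp(\lambda)$, or $\infty$ if there is none. Consider the
condition
\begin{itemize}
\item[(E)] $e=\infty$ and, if $m$ is even, no element of $\Sigma$ involves
$\al_{m+1}$.
\end{itemize}

\begin{teo*}[{\cite[Thm.~5.9]{Ga}}; see Thm.~\ref{main}]
Let $M$ be strict and $\delta$ faithful. Then $p$ is bijective if and only
if every $\sigma\in\Sigma$ of type $\BI_2$ satisfies the condition below
which applies to it:
\begin{itemize}
\item[i)] in case $\mathsf B1$: $\al_1\in\Supp(\lambda)$, or
\textup{(E)} holds;
\item[ii)] in case $\mathsf B2$: $\al_1\in\Supp(\lambda)$;
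\item[iii)] in case $\mathsf C1$: $e<\infty$ and $o\geq e-1$;
\item[iv)] in all other cases: $\al^\sharp\in\Supp(\lambda)$ implies
$\al^\flat\in\Supp(\lambda)$.
\end{itemize}
\end{teo*}

Our proof works with the cone
\[
\calC=\{\gamma\in\Q^+\Sigma \,:\, \langle\al^\vee,\gamma\rangle\leq0
\text{ for all }\al\in S\smallsetminus\Supp(\lambda)\}.
\]
Each orbit of $X$ corresponds to a face of $\calC$, and $p$ is bijective
over the orbit exactly when its spherical roots span a saturated
sublattice of $\Z\Sigma$. The main observation is that each spherical root
of the orbit involves an element of $\Sigma$ which occurs in none of the
others. So saturation can only fail through a coefficient larger than one,
and a short argument leaves a single possibility
(Lemma~\ref{saturation}). Conditions i)--iv) then come from two
telescoping sums and a few explicit vectors of $\calC$.

In \cite{Ga} an orbit is computed by restricting $\delta$ to a wonderful
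subvariety, dividing by a maximal distinguished set of colors, and passing
to the spherical closure. This requires Bravi's theorem \cite{Bra} that
such quotients are wonderful, which rests on the classification of
spherical systems. The proof then goes through seven local diagrams, four
of which are left to the reader. We need none of these steps, and we
assume no result of \cite{Ga}. We rely on the general facts listed in
Section~1, all of which are also used in \cite{Ga}; the deepest are the
theorems of Knop and Losev in (4).

Several ideas come from earlier work. The comparison of the weight
lattices of corresponding orbits, the reduction to roots of type $\BI_2$
and the role of even and odd indices are Gandini's. The description of
orbits by faces is due to Brion and Woodward (see \cite{Bri} and
\cite[\S3]{CPV}): up to sign, $\calC$ is the tangent cone of the moment
polytope at $\lambda$. The bijection between the orbits of $\Xt$ and of
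$X$ is due to Timashev \cite{Ti}, and the invariants of the orbits of an
arbitrary spherical embedding are computed in \cite{GH}. Thus
Proposition~\ref{orbits} is essentially known, and we include a direct
proof. For the finer question of the normality of $X$, see \cite{BGM}.

Section~1 fixes the notation and lists the facts we quote. Section~2
attaches a face of $\calC$ to each orbit. Section~3 determines how the
lattice of an orbit can fail to be saturated, and Section~4 deduces the
theorem.

\section{Preliminaries.}

Write $\Q^+$ for the non-negative rationals. For $\gamma\in\Q S$ and
$\al\in S$, let $a_\al(\gamma)$ be the coefficient of $\al$ in $\gamma$
and put $c_\al(\gamma)=\langle\al^\vee,\gamma\rangle$. When $\al=\al_i$ we
write $a_i$ and $c_i$. The \textit{support} of $\gamma$ is
$\{\al: a_\al(\gamma)\neq0\}$ and its \textit{height} is
$\sum_\al a_\al(\gamma)$.

Let $O$ be a spherical orbit. Its \textit{colors} are the irreducible
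components of the complement of the open $B$-orbit. A simple root $\al$
\textit{moves} a color if the minimal parabolic subgroup $P_\al$ does not
preserve it, and $S^p_O$ is the set of simple roots which move no color.
The weights $\gamma$ of the $B$-eigenfunctions $f_\gamma\in k(O)$ form a
lattice $\Lambda_O$. The $G$-invariant valuations form a cone
$\mathcal V_O$ in the dual of $\Q\Lambda_O$. The set $\Sigma_O$ of
\textit{spherical roots} is the linearly independent set of primitive
elements of $\Lambda_O$ such that $\Q^+\Sigma_O=-\mathcal V_O^\vee$. We
use the following facts.

\begin{itemize}
\item[(1)] If $O\to O'$ is an equivariant map of spherical orbits, then
$\Lambda_{O'}\subset\Lambda_O$ and
$\Q^+\Sigma_{O'}=\Q^+\Sigma_O\cap\Q\Lambda_{O'}$. This is the dual form of
the surjectivity of $\mathcal V_O\to\mathcal V_{O'}$ \cite[Cor.~1.5]{K1}.

\item[(2)] Suppose that $O$ has a wonderful completion $M$ on which the
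center of $G$ acts trivially (see \cite{Lu}, \cite[\S1.1]{BL}). Then
$\Sigma_O$ is a basis of $\Lambda_O$ and indexes the boundary divisors
$M^\sigma$. The order of $f_{-\gamma}$ along $M^\sigma$ is the coefficient
of $\sigma$ in $\gamma$. The orbits $W\subset M$ correspond to the subsets
of $\Sigma_O$, through $\Sigma_W=\{\sigma: W\not\subset M^\sigma\}$. No
orbit lies in the closure of a color.

If $\Sigma_O\cap S=\varnothing$, then each $\al\notin S^p_O$ moves exactly
one color $D_\al$, every color arises in this way, and the order of
$f_\gamma$ along $D_\al$ is $c_\al(\gamma)$, or $c_\al(\gamma)/2$ when
$2\al\in\Sigma_O$.

\item[(3)] Keep the hypothesis of (2). The elements of
$\Sigma_O\smallsetminus S$ belong to the following table, which comes from
the classification in rank one \cite{Ah}. It gives the type of the support
and the coefficients, in Bourbaki's order.
\[
\renewcommand{\arraystretch}{1.3}
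\begin{array}{ll@{\qquad}ll}
\mathsf A_1 & (2) & \mathsf B_3 & (\ul{1,2},3)\\
\mathsf A_1\times\mathsf A_1 & (1,1) &
\mathsf C_r,\ r\geq3 & (1,2,\ul{2,\ldots,2,1})\\
\mathsf A_r,\ r\geq2 & (1,\ul{1,\ldots,1},1) &
\mathsf D_r,\ r\geq4 & (2,\ul{2,\ldots,2,1,1})\\
\mathsf A_3 & (\ul1,2,\ul1) & \mathsf F_4 & (\ul{1,2,3},2)\\
\BI_r,\ r\geq2 & (1,\ul{1,\ldots,1},1) & \mathsf G_2 & (1,1)\\
\BII_r,\ r\geq2 & (2,\ul{2,\ldots,2}) & \GI,\ \GII & (2,\ul1),\ (4,\ul2)
\end{array}
\]
Moreover Luna's axioms hold (\cite{Lu}, \cite[\S\S1.1.6, 1.2.1]{BL}):
\begin{itemize}
\item[-] the underlined nodes of a spherical root belong to $S^p_O$, and
$S^p_O$ is orthogonal to $\Sigma_O$;
\item[-] if $\al\in S$ and $2\al\in\Sigma_O$, then $c_\al$ is even on
$\Z\Sigma_O$;
\item[-] if $\al,\al'\in S$ are orthogonal and $\al+\al'\in\Sigma_O$, then
$c_\al=c_{\al'}$ on $\Z\Sigma_O$.
\end{itemize}
Note that, apart from $(1,1)$ in type $\mathsf G_2$, an entry $\tau$ of
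the table has $c_\al(\tau)\geq0$ for every $\al$ in its support.

\item[(4)] Let $O$ be a spherical orbit in the projective space of a
simple module. Then the identity is the only equivariant automorphism of
$O$ which fixes every color \cite[\S2.4.2]{BL}. Hence $O$ has a wonderful
completion \cite[Cor.~7.6]{K2}, and (2) and (3) apply. By Losev's
description of the automorphisms (\cite[Thm.~2]{Lo}, see also
\cite[\S2.4]{BL}), it also follows that $\Sigma_O$ contains no root of
type $\GI$, and no root of type $\BI_r$ whose short node lies in $S^p_O$.

\item[(5)] No spherical root of a strict wonderful variety is a simple
root \cite{Pe}.
\end{itemize}

We say that any sum $\ep$ of the nodes of a subdiagram of type
$\mathsf B_r$ ($r\geq2$) has type $\BI_r$, and we write $\al^\sharp$ and
$\al^\flat$ for the long and the short end of its double link.

\section{Orbits and faces.}

From now on $M$ is a strict wonderful variety, and $\Sigma$, $S^p$ refer
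to its open orbit. By (3) and (5), every element of $\Sigma$ has height at
least two.

Let $\delta$ be a non-negative integral combination of colors. The
canonical section $s$ of $\calL=\mathcal O(\delta)$ is a $B$-eigenvector,
of weight $\lambda$ say. It generates a simple module $V^*$, which defines
a morphism $\phi\colon M\to\PP(V)$. We assume that $\delta$ is
\textit{faithful}, that is, $\phi$ embeds the open orbit. (This agrees
with the combinatorial definition, by \cite[Prop.~2.4.3]{BL}.) Put
$X=\phi(M)$ and factor $\phi=p\circ\tilde\phi$ through the normalization
$p\colon\Xt\to X$.

The group $P_\al$ preserves $\delta$ if and only if it preserves the line
$ks$. So $\al\in\Supp(\lambda)$ if and only if $\al$ moves a color
occurring in $\delta$. Put
\[
I=S\smallsetminus\Supp(\lambda),\qquad
\calC=\{\gamma\in\Q^+\Sigma \,:\, c_\al(\gamma)\leq0
\text{ for all }\al\in I\}.
\]
To a subset $\Sigma'\subset\Sigma$, with corresponding orbit $W\subset M$,
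we attach
\[
\calF=\calC\cap\Q\Sigma',\qquad Z'=\tilde\phi(W),\qquad Z=\phi(W).
\]
All the orbits of $\Xt$ and of $X$ arise in this way. The letters
$\Sigma'$, $\calF$, $Z'$, $Z$ will always be related as above.

\begin{prop}\label{orbits}
For every $\Sigma'\subset\Sigma$ the following hold.
\begin{itemize}
\item[i)] $\Lambda_{Z'}=\Z\Sigma\cap\Q\calF$, and the degree of $Z'\to Z$
is $[\Lambda_{Z'}:\Lambda_Z]$.
\item[ii)] $S^p_Z=\{\al\in I: c_\al=0\text{ on }\calF\}$.
\item[iii)] $\Q^+\Sigma_Z=\Q^+\Sigma\cap\Q\calF$.
\item[iv)] $p^{-1}(Z)=Z'$.
\end{itemize}
\end{prop}

\begin{proof}
The map $Z'\to Z$ has finite fibres. So the preimage of the open
$B$-orbit $Bz$ is the open $B$-orbit $Bz'$, where $z=p(z')$. Therefore
$S^p_Z=S^p_{Z'}$, and the degree is the index $[B_z:B_{z'}]$ of the
stabilizers. Let $U$ be the unipotent radical of $B$. The group
$U\cap B_z$ is connected, so it lies in $B_{z'}$. The index can thus be
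computed in the torus $B/U$, where the two stabilizers have annihilators
$\Lambda_Z$ and $\Lambda_{Z'}$. This proves the second half of i).

Put $R=\bigoplus_{n\geq0}H^0(M,\calL^n)$. As $\tilde\phi$ is proper and
birational and $\Xt$ is normal, $R$ is the ring of sections of the ample
bundle $p^*\mathcal O(1)$. Hence $\Xt=\Proj R$ and
$\overline{Z'}=\Proj R/J$, where $J$ is the ideal of the sections
vanishing on $W$. The $B$-eigenvectors of degree $n$ in $R$ have the form
$s^nf_{-\gamma}$ with $\gamma\in\Z\Sigma$. By (2), such a section is
regular for large $n$ if and only if $\gamma\in\calC$, and then it lies
outside $J$ if and only if $\gamma\in\calF$. By complete reducibility, the
$B$-eigenvectors of $R/J$ lift to $R$. So their weights are the
$n\lambda-\gamma$ with $\gamma\in\calF\cap\Z\Sigma$ and $n$ large enough.

By the Lie--Kolchin theorem, a $B$-eigenfunction on $Z'$ is a quotient of
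two $B$-eigenvectors of $R/J$ of the same degree. Hence $\Lambda_{Z'}$ is
generated by $\calF\cap\Z\Sigma$, which completes i).

For the same reason, each color of $Z'$ occurs in the divisor of a
$B$-eigenvector of $R/J$. So $\al\in S^p_{Z'}$ if and only if $P_\al$
preserves all these divisors. The invertible functions on $Z'$ are
constant, because $G$ is semisimple. The condition therefore says that
$P_\al$ preserves the line of each eigenvector, that is, $\al$ is
orthogonal to all the weights $n\lambda-\gamma$. This is ii).

Part iii) follows from (1) applied to $W\to Z$, since
$\Q\Lambda_Z=\Q\calF\subset\Q\Sigma'$. Finally, $Z$ determines
$\calF=\calC\cap\Q\Lambda_Z$, and $\calF$ determines the $B$-eigenvectors
of $J$, hence $J$ and $Z'$. This is iv).
\end{proof}

Fact (4) applies to every orbit $Z\subset X$, so $\Lambda_Z=\Z\Sigma_Z$.
By i) and iii) we have $\Sigma_Z\subset\N\Sigma$. In particular $\Sigma_Z$
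contains no simple root, and all its elements appear in the table. For
$\Sigma'=\Sigma$, faithfulness gives $\Sigma_Z=\Sigma$ and $S^p_Z=S^p$.

\begin{cor}\label{tools}
\begin{itemize}
\item[i)] The map $p$ is bijective if and only if
$\Z\Sigma_Z=\Z\Sigma\cap\Q\calF$ for every $\Sigma'\subset\Sigma$.
\item[ii)] The cone $\calC$ spans $\Q\Sigma$.
\item[iii)] If $\al\in I\smallsetminus S^p_Z$, then $c_\al(\gamma)<0$ for
some $\gamma\in\Sigma_Z$.
\end{itemize}
\end{cor}

\begin{proof}
Part i) is immediate, and ii) follows by taking $\Sigma'=\Sigma$. In iii),
$c_\al$ is non-positive and not identically zero on $\calF$, and
$\calF\subset\Q^+\Sigma_Z$.
\end{proof}

\section{Saturation of the lattices.}

The next two lemmas show that $p$ fails to be bijective if and only if,
for some $\Sigma'$, the set $\N\Sigma\cap\Q\calF$ contains an element of
type $\BI_r$ whose short node is orthogonal to $\lambda$ and to $\calF$.

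\begin{lem}\label{test}
Let $\ep\in\N\Sigma\cap\Q\calF$ have type $\BI_r$, with
$\al^\flat\in S^p_Z$. Then $\ep\notin\Z\Sigma_Z$. In particular, $p$ is
not bijective.
\end{lem}

\begin{proof}
Otherwise $\ep$ is a sum of elements of $\Sigma_Z$, by
Proposition~\ref{orbits}~iii). The summand which involves $\al^\flat$ is
orthogonal to $\al^\flat$, so it also involves $\al^\sharp$. Its
coefficients are at most one, so it has type $\BI_t$ for some $t$. This
contradicts (4).
\end{proof}

\begin{lem}\label{saturation}
If $p$ is not bijective, then there are an orbit $Z\subset X$ and an
element $\ep\in\N\Sigma$ of type $\BI_r$ such that $2\ep\in\Sigma_Z$.
\end{lem}

\begin{proof}
By Corollary~\ref{tools}~i), there are an orbit $Z$ and a non-empty set
$\Theta\subset\Sigma_Z$ with
\[
\eta=\sum_{\gamma\in\Theta}q_\gamma\gamma\in\N\Sigma,
\qquad 0<q_\gamma<1 .
\]

\textit{Step 1.} Each $\gamma\in\Sigma_Z$ involves some $\sigma\in\Sigma$
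which occurs in no other element of $\Sigma_Z$. Indeed, let $\xi$ be the
sum of the other elements. If the claim failed, $n\xi-\gamma$ would lie in
$\Q^+\Sigma\cap\Q\calF=\Q^+\Sigma_Z$ for large $n$, against the linear
independence of $\Sigma_Z$.

Let $\gamma\in\Theta$. The coefficient of this $\sigma$ in $\eta$ is an
integer, so its coefficient in $\gamma$ is at least two. As $\sigma$ has
height at least two, we get
$\sum_\al\lfloor a_\al(\gamma)/2\rfloor\geq2$. So $\gamma$ is one of the
entries
\[
\BII_r,\quad \mathsf B_3,\quad \mathsf C_r\ (r\geq4),\quad
\mathsf D_r\ (r\geq4),\quad \mathsf F_4,\quad \GII .
\]
These have connected supports. Elements of $\Theta$ supported in different
components of the Dynkin diagram involve disjoint subsets of $\Sigma$, so
we may assume that $\Theta$ is supported in a single component.

\textit{Step 2.} We show that $\Theta$ has only one element. Let
$\gamma\neq\gamma'$ belong to $\Theta$, and suppose first that the support
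of $\gamma$ contains that of $\gamma'$ (nested supports are studied in
general in \cite{K3}). Both roots are orthogonal to the underlined nodes
of $\gamma$. Unless $\gamma$ has type $\mathsf C_r$, all its nodes but one
are underlined, which forces $\gamma'$ to be proportional to $\gamma$. If
$\gamma$ has type $\mathsf C_r$, then $\gamma'$ has type $\BII_2$, or
$\mathsf C_t$ with $t<r$. It then pairs positively with the node of
$\gamma$ of index $r$, or $r-t+2$ respectively, and this node is
underlined. Both cases are absurd.

So the supports are pairwise incomparable. But in a connected Dynkin
diagram the subdiagrams of the listed types form a chain, except in type
$\mathsf E$, where they form two chains, one along each long arm. Thus
$\Theta=\{\gamma,\gamma'\}$ consists of two roots of type $\mathsf D$
running along different long arms. At the three neighbours of the branch
node, their coefficients are $(1,2,1)$ and $(1,1,2)$. Then
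$q_\gamma+q_{\gamma'}$ and $2q_\gamma+q_{\gamma'}$ are integers, hence so
is $q_\gamma$, a contradiction.

\textit{Step 3.} Now $\eta=q_\gamma\gamma$ lies in $\Z S$. By the table,
$\gamma=2\eta$ and $\eta$ has type $\BI_r$ or $\GI$. In the second case
$\eta\in\N\Sigma$ has height three, so $\eta\in\Sigma$, which contradicts
(4) for the open orbit. Take $\ep=\eta$.
\end{proof}

\section{Bijectivity and the double links.}

\begin{dfn}
Let $\sigma\in\Sigma$ have type $\BI_2$. We call $\sigma$ \textit{good} if
it satisfies the applicable condition among i)--iv) of the Introduction.
We call it \textit{critical} if it occurs in an element $\ep\in\N\Sigma$
of type $\BI_r$ such that $2\ep\in\Sigma_Z$ for some orbit $Z\subset X$.
In that case $\al^\flat\in S^p_Z\subset I$, by (3).
\end{dfn}

We first record two consequences of (3). Call $\al\in S$ \textit{plain} if
$\al\notin S^p$ and $\Sigma$ contains neither $2\al$ nor any $\al+\al'$
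with $\al'\in S$ orthogonal to $\al$. By the axioms, $\al$ is plain as
soon as there is $\eta\in\Z\Sigma$ such that $c_\al(\eta)=\pm1$ and
$c_{\al'}(\eta)\neq c_\al(\eta)$ for all $\al'$ orthogonal to $\al$. For
example, both nodes of an element of $\Sigma$ of type $\mathsf A_2$ are
plain, and so is the long node of an element of $\Sigma$ of type $\BI_2$.

Next, number a component of type $\mathsf B$ or $\mathsf C$ as in the
Introduction. If $i\geq2$, an entry $\tau$ of the table with
$a_{i-1}(\tau)=0<a_i(\tau)$ is one of
\begin{equation}\label{list}
2\al_i,\qquad \al_i+\al'\ \ (\al'\perp\al_i),\qquad
\al_i+\dots+\al_t\ \ (t>i),\qquad \al_i+2\al_{i+1}+\al_{i+2}.
\end{equation}
Only the last of these is orthogonal to $\al_i$. In type $\mathsf B$ we
put $\ep_t=\al_1+\dots+\al_t$ for $t\geq2$. Then $c_\al(\ep_t)$ equals $1$
for $\al=\al_t$, equals $-1$ for $\al=\al_{t+1}$, and vanishes otherwise.

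\begin{lem}\label{reduction}
If $p$ is not bijective, then there is a critical root $\sigma$ which
either has $\al^\sharp\notin I$ or falls into one of the cases
$\mathsf B1$, $\mathsf B2$, $\mathsf C1$.
\end{lem}

\begin{proof}
Take $Z$ and $\ep$ as in Lemma~\ref{saturation}, so that
$\al^\flat\in S^p_Z\subset I$. Since $\ep\in\Z\Sigma$, Lemma~\ref{test}
for the open orbit shows that $\al^\flat\notin S^p$. So
Corollary~\ref{tools}~iii) provides
\[
\tau\in\Sigma\quad\text{with}\quad c_{\al^\flat}(\tau)<0.
\]
If $r=2$, then $\al^\sharp$ is not orthogonal to $\ep$, so
$\al^\sharp\notin S^p_Z$. If moreover $\al^\sharp\in I$, the same
corollary provides
\[
\gamma\in\Sigma_Z\quad\text{with}\quad
c_{\al^\sharp}(\gamma)<0=c_{\al^\flat}(\gamma).
\]
We argue according to the type of the component which supports $\ep$.

\textit{Type $\mathsf B$.} Here $\tau$ is in the list \eqref{list} with
$i=2$. Write $\ep$ as a sum of elements of $\Sigma$, whose supports are
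necessarily disjoint, and let $\rho$ be the summand involving $\al_1$.

Suppose that $\rho=\al_1+\al_i$ with $i\geq3$. The summand $\rho'$
involving $\al_2$ has $c_i(\rho')=c_1(\rho')=-2$, so it involves
$\al_{i-1}$ and $\al_{i+1}$ but not $\al_i$. Hence $i=3$ and
$\rho'=\al_2+\al_4$. This is impossible, since $c_2(\rho)\neq c_4(\rho)$.

So $\rho=\ep_t$ for some $t$. If $t\geq3$, then $\al_2\in S^p$, hence
$\tau=\al_2+2\al_3+\al_4$ and $\al_4\in S^p$. For $t=3$ this contradicts
$c_4(\rho)=-1$; for $t>3$ we have $\al_3\in S^p$, which contradicts
$c_3(\tau)=2$. Thus $\rho=\sigma_1$, and this root is critical. Now
$\al_2$ is plain and $\al_3\notin S^p$, so \eqref{list} leaves only
$\tau=\sigma_2$. We are in case $\mathsf B1$ or $\mathsf B2$.

\textit{Type $\mathsf C$.} Here $r=2$, so $\ep=\sigma_1$ belongs to
$\Sigma$ and is critical. Suppose that $\al^\sharp=\al_1\in I$. By
\eqref{list}, $\gamma=\al_2+2\al_3+\al_4$. As $\al_2\notin S^p$, this
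element of $\N\Sigma$ is not in $\Sigma$, so it is a sum of two elements
of $\Sigma$ of height two. Since $c_3(\sigma_1)=-1$, neither is $2\al_3$.
Hence they are $\sigma_2$ and $\sigma_3$, and we are in case
$\mathsf C1$.

\textit{Type $\mathsf F_4$.} Here $\ep$ has height $r\leq3$, so
$\ep\in\Sigma$. It suffices to prove that $\al^\sharp\notin I$, because
$r=3$ implies $\al^\sharp\in S^p\subset I$. Suppose that
$\al^\sharp\in I$, and put $\theta=\gamma$ if $r=2$ and $\theta=\tau$ if
$r=3$. Name the nodes $\beta_1,\ldots,\beta_4$ along the diagram, in the
direction for which $c_{\beta_2}(\theta)<0=c_{\beta_3}(\theta)$. Then
$a_{\beta_2}(\theta)=0$ and $a_{\beta_4}(\theta)=2a_{\beta_3}(\theta)$,
and by the table the last two coefficients vanish. So $\theta$ is
$2\beta_1$, or $\beta_1+\al'$ with $\al'$ in another component. Being an
element of $\N\Sigma$ of height two, it lies in $\Sigma$. But
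$c_{\beta_1}(\ep)=-1$ for both values of $r$, while $c_{\al'}(\ep)=0$.
This violates the axioms.
\end{proof}

\begin{lem}\label{chain}
In the cases $\mathsf B1$, $\mathsf B2$, $\mathsf C1$, the elements of
$\Sigma$ whose support meets $\{\al_1,\ldots,\al_m\}$ are
$\sigma_1,\ldots,\sigma_{m-1}$ and, in case $\mathsf B1$, $2\al_1$.
\end{lem}

\begin{proof}
No $\al_i$ with $i\leq m+1$ is orthogonal to all of
$\sigma_2,\ldots,\sigma_{m-1}$, so none lies in $S^p$. Let $\tau\in\Sigma$
involve $\al_i$, with $i\leq m$ minimal. If $\tau$ had height greater than
two, the table would show that $\al_i$ or $\al_{i+1}$ is underlined. So
$\tau$ is $\sigma_i$, $2\al_i$, or $\al_i+\al'$ with $\al'\perp\al_i$. Now
$\sigma_m\notin\Sigma$, the nodes $\al_2,\ldots,\al_m$ are plain, and in
type $\mathsf C$ so is $\al_1$. In type $\mathsf B$, $\al_1+\al'$ is
excluded because $\al_1$ is the only simple root $\al$ with
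$c_\al(\sigma_2)=-2$.
\end{proof}

In these three cases we define linear forms $x_0,\ldots,x_{m+1}$ on
$\Q\Sigma$. For $1\leq i<m$, let $x_i$ be the coefficient of $\sigma_i$.
Let $x_0$ be twice the coefficient of $2\al_1$ in case $\mathsf B1$, and
zero otherwise. Put $x_m=0$ and $x_{m+1}=a_{m+1}$, the latter being zero
if there is no node $\al_{m+1}$. By Lemma~\ref{chain}, $a_i=x_{i-1}+x_i$
for $1\leq i\leq m+1$. Hence
\[
c_i=(x_i-x_{i+1})-(x_{i-2}-x_{i-1})\qquad\text{for }3\leq i\leq m.
\]
In type $\mathsf B$ this also holds for $i=2$, whereas in type $\mathsf C$
we have $c_1=x_1-x_2$ and $c_2=x_2-x_3$. Summing, we obtain for
$1\leq h\leq m$:
\begin{align}
c_h+c_{h-2}+\dots+c_2&=x_h-x_{h+1}+x_1-x_0
&&\text{(type $\mathsf B$, $h$ even)},\label{sumB}\\
c_h+c_{h-2}+\cdots&=x_h-x_{h+1}
&&\text{(type $\mathsf C$)},\label{sumC}
\end{align}
where the second sum ends with $c_1$ or $c_2$.

\begin{lem}\label{typeB}
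Let $\sigma$ be in case $\mathsf B1$ or $\mathsf B2$. If $\sigma$ is good,
then it is not critical. If it is not good, then $p$ is not bijective.
\end{lem}

\begin{proof}
Suppose that (E) holds, and let $h\leq m$ be the largest even index. Then
$x_{h+1}=0$, so \eqref{sumB} gives
\begin{equation}\label{ineq}
x_1\leq x_0\quad\text{on }\calC.
\end{equation}
In case $\mathsf B2$ this would make $x_1$ vanish on $\calC$, against
Corollary~\ref{tools}~ii). So in both cases, $\sigma$ is good if and only
if $\al_1\notin I$ or (E) holds.

Let $\sigma$ be critical, with $2\ep_r\in\Sigma_Z$. Then $\al_1\in I$,
$x_1(\ep_r)=1$ and $x_0(\ep_r)=0$. An element of $\Sigma_Z$ involving
$\al_1$ is orthogonal to $\al_1$, so it is $\ep_t$ or $2\ep_t$ for some
$t$. Then $\al_t$ is the first node outside $S^p_Z$, so $t=r$. Hence $x_0$
vanishes on $\Sigma_Z$, and therefore on $\calF$. But $x_1$ does not
vanish on $\calF$, because $\ep_r\in\Q\calF$. So \eqref{ineq} fails, and
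$\sigma$ is not good.

Now suppose that $\sigma$ is not good, and take
$\Sigma'=\{\tau\in\Sigma: c_1(\tau)=0\}$. Since $\al_1\in I$, we have
$\al_1\in S^p_Z$. By Lemma~\ref{test} it suffices to find some $\ep_t$ in
$\N\Sigma\cap\Q\calF$. For even $t\leq m$ we have
\[
\ep_t=\sigma_1+\sigma_3+\dots+\sigma_{t-1}\in\N\Sigma'.
\]
If $e<\infty$, then $\ep_e\in\calF$ and we are done.

Otherwise, as (E) fails, $m$ is even and some $\tau\in\Sigma$ involves
$\al_{m+1}$. The element $\ep_m\in\N\Sigma$ shows that $\al_{m+1}$ is
plain. By Lemma~\ref{chain} and \eqref{list}, every such $\tau$ has the
form $\al_{m+1}+\dots+\al_t$ with $t\geq m+2$. Define a linear map
$\pi\colon\Q\Sigma\to\Q\Sigma'$ on the basis $\Sigma$ by
\[
\pi(\tau)=
\begin{cases}
0&\text{if $\tau$ involves one of }\al_1,\ldots,\al_m,\\
\ep_m+\tau=\ep_t&\text{if $\tau$ involves }\al_{m+1},\\
\tau&\text{otherwise.}
\end{cases}
\]
Each $\pi(\tau)$ lies in $\N\Sigma'$ and has $c_i(\pi(\tau))\leq0$ for
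$i\leq m+1$. For every other simple root $\al$ we have
$c_\al\circ\pi=c_\al$, because $\pi$ changes only the coefficients of
$\al_1,\ldots,\al_m$. Hence $\pi(\calC)\subset\calF$. As $\calC$ spans
$\Q\Sigma$, the whole image of $\pi$ lies in $\Q\calF$. This image
contains an element $\ep_t=\ep_m+\tau$ of $\N\Sigma$, as required.
\end{proof}

\begin{lem}\label{typeC}
Let $\sigma$ be in case $\mathsf C1$. If $\sigma$ is good, then it is not
critical. If it is not good, then $p$ is not bijective.
\end{lem}

\begin{proof}
If $\al_1,\ldots,\al_{m-1}$ were all in $I$, then \eqref{sumC} with
$h=m-1$ would make $x_{m-1}$ vanish on $\calC$, against
Corollary~\ref{tools}~ii). So $j=\min(e,o)$ is less than $m$. Condition
iii) says exactly that $j$ is even or $\al_{j+1}\notin I$.

When $j\geq3$, consider
\[
\zeta^+=\sum_{i=1}^j\lceil i/2\rceil\,\sigma_i,\qquad
\zeta^-=\sum_{i=1}^j\lfloor i/2\rfloor\,\sigma_i.
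\]
By the formulas for $c_i$, we have $c_2(\zeta^+)=c_1(\zeta^-)=-1$, and all
other values $c_i(\zeta^\pm)$ with $i<j$ are zero. Moreover
$c_{j+1}(\zeta^\pm)=(x_j-x_{j-1})(\zeta^\pm)$, and
$c_\al(\zeta^\pm)\leq0$ for $\al\notin\{\al_1,\ldots,\al_{j+1}\}$. Since
$\al_j\notin I$, it follows that $\zeta^+\in\calC$ if $\sigma$ is good,
and that $\zeta^-\in\calC$ if $j$ is odd.

Suppose that $\sigma$ is both good and critical, with
$2\sigma\in\Sigma_Z$. Then $\al_2\in S^p_Z\subset I$, which forces
$j\geq3$. By \eqref{sumC}, $x_1\leq x_2\leq\dots\leq x_j$ on $\calC$. As
$\sigma\in\Q\calF$, the form $x_1$ is positive somewhere on $\calF$, so
$\sigma_1,\ldots,\sigma_j\in\Sigma'$. Then $\zeta^+\in\calF$, and
$c_2(\zeta^+)=-1$ contradicts $\al_2\in S^p_Z$.

Suppose now that $\sigma$ is not good. Then $j$ is odd and
$\al_2,\al_4,\ldots,\al_{j+1}\in I$. Take
$\Sigma'=\{\sigma_1,\ldots,\sigma_j\}$. On $\calF$ the forms
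$c_2,c_4,\ldots,c_{j+1}$ are non-positive, and their sum is zero by
\eqref{sumC}. So they all vanish, and $\al_2\in S^p_Z$. Note that
$c_\al(\sigma)$ is positive only for $\al=\al_1$, where it equals one. If
$j=1$, this gives $\sigma\in\calF$. If $j\geq3$, it shows that
$\zeta^-+\sigma$ lies in $\calF$ together with $\zeta^-$. In both cases
$\sigma\in\Q\calF$, and Lemma~\ref{test} applies.
\end{proof}

We can now prove the theorem stated in the Introduction.

\begin{teo}\label{main}
Let $M$ be a strict wonderful variety with a faithful divisor $\delta$.
Then $p\colon\Xt\to X$ is bijective if and only if every spherical root of
$M$ of type $\BI_2$ is good.
\end{teo}

\begin{proof}
Suppose that $p$ is not bijective, and let $\sigma$ be the critical root
given by Lemma~\ref{reduction}. In the cases $\mathsf B1$, $\mathsf B2$,
$\mathsf C1$ it is not good, by Lemmas~\ref{typeB} and~\ref{typeC}. In any
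other case $\al^\sharp\notin I$ and $\al^\flat\in I$, so condition iv)
fails.

Conversely, suppose that some $\sigma$ is not good. In the cases
$\mathsf B1$, $\mathsf B2$, $\mathsf C1$ the same two lemmas show that $p$
is not bijective. In any other case $\al^\sharp\notin I$ and
$\al^\flat\in I$. For $\Sigma'=\{\sigma\}$ we then have
$\calF=\Q^+\sigma$ and $\al^\flat\in S^p_Z$, so $p$ is not bijective by
Lemma~\ref{test}.
\end{proof}

\end{document}
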